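\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\begin{document}

\title{ON THE INSTABILITY OF ``ODD'' PAIRING\\ IN SUPERCONDUCTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gap function that is odd in $k-k_F$ does not feel point-like repulsion, and
has therefore been expected to replace the usual even gap when the repulsion is
strong. We prove that this does not happen if the pairing kernel depends on
$\xi-\xi'$ alone and the cutoff is imposed on frequencies. The even state then
has the higher transition temperature for any such kernel, repulsion and
impurity concentration. For concave attractive kernels with sharp energy
cutoffs, including the step and cosine models, we prove more: once
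$E_F/\omega_c$ exceeds an explicit constant, the odd state does not minimize the
BCS free energy at any temperature, coupling or repulsion. The same holds for
the $|\xi-\xi'|^{-2/3}$ kernel at weak coupling. We also find the exact upper
envelope of the curves $T_c(\gamma)$ for odd pairing with normal impurities,
valid for every static kernel, and optimal two-sided bounds on the critical
scattering rate.
\end{abstract}

\section{INTRODUCTION}

In BCS theory a short-range repulsion acts on a Cooper pair through the pair
amplitude at coincident points. An amplitude that is odd in $\xi=v_F(k-k_F)$
vanishes there, although it is isotropic. Mila and Abrahams \cite{MA} proposed
on this basis that strongly repulsive electrons form an ``odd'' superconductor.
They considered a step-like attraction and an attraction proportional to
$|\xi-\xi'|^{-2/3}$. Odd solutions were also found for the Bardeen--Pines
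interaction \cite{PWK}; see also Ref.~\cite{DLS}.

The existence of an odd solution does not tell us whether it is realized.
Kuchinskii, Sadovskii and Erkabaev \cite{KSE} compared the two parities for a
solvable cosine kernel and concluded that odd pairing prevails when repulsion
and attraction are both strong. Continuing Ref.~\cite{KS}, they also computed
the suppression of $T_c$ by the impurity scattering rate $\gamma$ for two
kernels. In the formal limit of infinite coupling they obtained a
kernel-independent curve $T_c(\gamma)$, ending at $\gamma_c=4T_{c0}/\pi$. A
Ginzburg--Landau theory of the odd state followed \cite{GL}. General
obstructions are known for pairing that is odd in \emph{frequency}
\cite{LHSB}, but that is a different symmetry, and we know of no such result for
pairing that is odd in $\xi$.

In this paper we treat both problems of Ref.~\cite{KSE} for whole classes of
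kernels. From any odd solution we construct an even state that does better,
whatever the strength of the repulsion. This reverses the conclusion of
Ref.~\cite{KSE}, even for the cosine interaction as it is defined there. The
crossing of transition temperatures found in that paper belongs to a separable
modification of this interaction. We then show that the infinite-coupling curve
of Ref.~\cite{KSE} is an upper bound on $T_c(\gamma)/T_{c0}$ at every coupling
and for every static kernel. As in Ref.~\cite{KSE}, we use mean-field theory
with a constant density of states and treat impurities in the Born
approximation.

\section{GAP EQUATION AND THE\\ LEADING INSTABILITY}

Put $\omega_n=(2n+1)\pi T$ and $\tilde\omega_n=\omega_n+\gamma$ for $n\ge0$, and
define
\begin{equation}
\chi_{T,\gamma}(\xi)=2T\sum_{n\ge0}\frac1{\tilde\omega_n^2+\xi^2}
=\frac1{2\xi}\int\frac{d\omega}{\pi}\frac{\gamma}{\omega^2+\gamma^2}
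\tanh\frac{\xi+\omega}{2T}. \label{chi}
\end{equation}
The first form shows that $\chi$ decreases with $|\xi|$. The second shows that
$\xi\chi$ is nondecreasing and does not exceed $1/2$. The limiting cases are
$\chi_{T,0}=\tanh(\xi/2T)/2\xi$ and $\chi_{0,\gamma}=\arctan(\xi/\gamma)/\pi\xi$.

We write the dimensionless interaction as $\V=N(0)V=\mu-W(\xi,\xi')$. Here
$\mu\ge0$ is the point-like repulsion, and the pairing kernel $W$ is real,
symmetric and invariant under $(\xi,\xi')\to(-\xi,-\xi')$. In terms of the pair
amplitude $\alpha=\Delta/K$, the gap equation is
\begin{equation}
K(\xi)\alpha(\xi)=-\int d\xi'\,\V(\xi,\xi')\alpha(\xi'). \label{gap}
\end{equation}
We need it in two cases:
\begin{align}
\text{(L)}\quad&K=1/\chi_{T,\gamma}(\xi),\nonumber\\
\text{(N)}\quad&K=1/\chi_{T,0}(E),\qquad E=\sqrt{\xi^2+|\Delta(\xi)|^2}.
\label{cases}
\end{align}
Case (L) is the linearized equation for odd pairing with impurities
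\cite{KSE}. Case (N) is the nonlinear equation of the clean system. In both
cases we associate with $K$ the quadratic form
\begin{equation}
Q[\phi]=\int d\xi\,K\phi^2-\iint d\xi\,d\xi'\,\phi(\xi)W(\xi,\xi')\phi(\xi')
+\mu\Big(\int d\xi\,\phi\Big)^2. \label{Q}
\end{equation}

For even pairing the impurity ladder must be kept. The linearized equations for
the anomalous Green's functions $F_n(\xi)$, taken even in frequency, are the
stationarity conditions of
\begin{multline}
\Q[F]=2T\sum_n\Big\{\int d\xi\,(\tilde\omega_n^2+\xi^2)|F_n|^2
-\frac\gamma\pi\Big|\int d\xi\,F_n\Big|^2\Big\}\\
+4T^2\sum_{n,m}\iint d\xi\,d\xi'\,F_n^*(\xi)\V_{nm}(\xi,\xi')F_m(\xi').
\label{QF}
\end{multline}
The indices on $\V_{nm}$ allow for retardation. The transition temperatures
$T_c^+$ and $T_c^-$ are the suprema of the temperatures at which $\Q$ takes
negative values on functions that are even and odd in $\xi$, respectively.

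For a static kernel the last term of (\ref{QF}) depends only on
$\phi=2T\sum_nF_n$. At fixed $\phi$ the first term has the minimum
$\int K|\phi|^2$, with $K$ as in case (L), attained at
$F_n=K\phi/(\tilde\omega_n^2+\xi^2)$. The ladder term is nonpositive and
vanishes on odd functions. Thus the existence of $\phi$ with $Q[\phi]<0$ is the
exact condition for the odd instability and a sufficient condition for the even
one.

Consider first a general difference kernel,
\begin{equation}
\V_{nm}(\xi,\xi')=\mu_{nm}-w_{nm}(\xi-\xi'),\qquad-\infty<\xi,\xi'<\infty.
\label{diff}
\end{equation}
Here $\mu_{nm}$ and $w_{nm}(s)$ are real symmetric matrices, and $w$ is even in
$s$. We assume that $\hat w(x)=\int ds\,e^{isx}w(s)$ is locally integrable and
tends to zero at infinity. This admits every integrable $w$, of either sign, and
also $|s|^{-2/3}$. As is usual in Eliashberg theory, the cutoff $E_F$ is imposed
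on frequencies. We absorb a continuous cutoff factor into $\V_{nm}$, so that
finitely many $F_n$ interact and the kernel depends continuously on $T$. The
remaining $F_n$ contribute a positive term to $\Q$, because
$\gamma<\tilde\omega_n$, and can be omitted.

\medskip\noindent
\textbf{Result 1.} \emph{For every kernel (\ref{diff}), every repulsion, every
cutoff and every $\gamma\ge0$, one has $T_c^+>T_c^-$ whenever $T_c^->0$.}
\medskip

To prove this, collect the functions $f_n(x)=\int d\xi\,e^{i\xi x}F_n(\xi)$ into
a vector $f(x)$. It has the same parity as $F$, and
\begin{equation}
\frac\pi T\,\Q=\int dx\,\big(|f'|^2+f^\dagger M(x)f\big)+f(0)^\dagger Cf(0),
\label{schr}
\end{equation}
where
\[
M_{nm}=\tilde\omega_n^2\delta_{nm}-2T\hat w_{nm}(x),\qquad
C_{nm}=4\pi T\mu_{nm}-2\gamma\delta_{nm}.
\]
This is the energy of a particle on a line in an even matrix potential. Both the
repulsion and the impurity ladder act only at $x=0$. The continuous spectrum
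starts at $\tilde\omega_0^2>0$, so at $T=T_c^-$ there is an odd bound state
$f\ne0$ with $\Q[f]\le0$.

Since $f(0)=0$, the even function $h(x)=\sgn(x)f(x)$ is continuous, and
$\Q[h]=\Q[f]$. This is the sign mapping that Girardeau used for impenetrable
bosons \cite{Gir}. Suppose that $\Q\ge0$ on all even functions. Then $h$ is a
minimizer, so it satisfies
\[
h''=Mh\quad(x>0),\qquad 2h'(+0)=Ch(0)=0.
\]
A linear differential system with locally integrable coefficients and zero
initial data has only the zero solution. This contradicts $f\ne0$. Hence $\Q$ is
negative on some even function at $T_c^-$. By continuity it remains negative
slightly above $T_c^-$, which proves Result~1.

The physical content is simple. An even pair can avoid the repulsion just as
completely as an odd pair, at no extra cost. Unlike the odd pair, it can then
lower its energy by relaxing this constraint.

\section{THE ``ODD'' STATE FOR MODEL\\ INTERACTIONS}

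In Refs.~\cite{MA,KSE} the cutoffs are imposed on $\xi$ and $\xi'$ separately.
The interaction is then nonlocal in $x$, and another argument is needed. The one
given below also works inside the superconducting phase. In this section all
kernels are static, and the repulsion $\mu$ acts for $|\xi|,|\xi'|<E_F$.

After minimization over the occupation numbers, the BCS variational free energy
of the clean system (see, e.g., Ref.~\cite{HHSS}) is, in units of $N(0)$,
\[
\F[\alpha]=\int d\xi\,\Phi(\xi,|\alpha|^2)
+\iint d\xi\,d\xi'\,\alpha^*(\xi)\V(\xi,\xi')\alpha(\xi'),
\qquad|\alpha|\le\tfrac12 .
\]
Here $\partial\Phi/\partial|\alpha|^2$ is the function $K$ of case (N), with
$|\Delta|$ determined by $|\alpha|=|\Delta|/K$. Minimizers satisfy (\ref{gap}).
If $\alpha$ is a real solution, then $Q[\alpha]=0$, and for real $\phi$
\begin{equation}
\F[\alpha\cos s+i\phi\sin s]=\F[\alpha]+s^2Q[\phi]+o(s^2). \label{second}
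\end{equation}
This expansion is valid provided that, on the set where $|\phi|\ne|\alpha|$, the
function $\phi$ is bounded and $\sup|\alpha|<1/2$.

We say that odd pairing is \emph{excluded} if both of the following statements
hold for every $\mu\ge0$.
\begin{itemize}
\item[(i)] For every $\gamma\ge0$, $T_c^+>T_c^-$ whenever $T_c^->0$.
\item[(ii)] For $\gamma=0$ and every $T\ge0$, no nonzero real odd solution is a
local minimum of $\F$, and no nonzero odd amplitude, real or complex, is a
global minimum.
\end{itemize}

Consider the attraction
\begin{equation}
W(\xi,\xi')=\begin{cases}
w(|\xi-\xi'|)&\text{for }|\xi|,\ |\xi'|,\ |\xi-\xi'|<\omega_c,\\
0&\text{otherwise},
\end{cases} \label{conc}
\end{equation}
where $w$ is positive, nonincreasing and concave on $[0,\omega_c)$. We set
$w(s)=0$ for $s\ge\omega_c$. This class contains the step $w=g$ and the cosine
$w=g\cos(\pi s/2\omega_c)$, which is Eq.~(4) of Ref.~\cite{KSE}.

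\medskip\noindent
\textbf{Result 2.} \emph{Let $\ell=\ln(E_F/\omega_c)$. At every coupling
strength, odd pairing is excluded}
\begin{equation}
\begin{array}{ll}
\text{\emph{for the step kernel,}}&\text{\emph{if }}\ell>1;\\
\text{\emph{for the cosine kernel,}}&\text{\emph{if }}\ell>1+2\sqrt2;\\
\text{\emph{for every kernel (\ref{conc}),}}&\text{\emph{if }}\ell>5.
\end{array} \label{ells}
\end{equation}

\noindent
The second condition holds for $E_F/\omega_c\ge46$. It thus covers the value
$E_F/\omega_c=50$ used in Ref.~\cite{KSE}.

We set $\omega_c=1$. An odd solution vanishes for $|\xi|>1$, and for $0<p<1$ it
satisfies
\begin{equation}
\Delta(p)=K(p)\alpha(p)=\int_0^1dq\,\kappa(p,q)\alpha(q),\qquad
\kappa(p,q)=w(|p-q|)-w(p+q)\ge0. \label{odd}
\end{equation}
We shall show, in both cases (\ref{cases}), that a nonzero solution with
$\alpha(p)\ge0$ gives a bounded even $\phi$ with $Q[\phi]<0$.

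Let us check that this is enough. At $T_c^-$ the compact operator
$\chi^{1/2}\kappa\chi^{1/2}$ has largest eigenvalue 1, with a nonnegative
eigenfunction. Statement (i) then follows by continuity in $T$.

In case (N) we have
\begin{equation}
|\Delta(p)|\le\frac12\int_0^\infty dq\,\kappa(p,q)=\int_0^pds\,w(s).
\label{dbound}
\end{equation}
Hence $|\Delta(p)|\le w(0)p$ and $\sup|\alpha|<1/2$, so (\ref{second}) applies
to every bounded $\phi$. Let $\alpha$ be a real odd solution and put
$\bar\alpha=\sgn(\xi)|\alpha|$. Since $\kappa\ge0$, we have
$Q[\bar\alpha]\le0$. If $Q$ takes a negative value on a bounded odd function,
$\alpha$ is already unstable. If it does not, $\bar\alpha$ minimizes $Q$ among
odd functions. It is then a nonnegative solution of (\ref{odd}) with the same
$K$ and the same $Q$, and our claim applies. Finally,
$\F[\bar\alpha]\le\F[\alpha]$ for any complex odd $\alpha$, so an odd global
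minimum could be chosen real. This gives (ii).

\emph{The even trial function.} Let $a$ be the multiple of $\alpha$ for which
$\rho(q)=qa(q)$ is a probability density on $(0,1)$. We denote averages over
$\rho$ by $\langle\cdots\rangle$. Define
\[
\beta(\xi)=\int_{|\xi|}^1dq\,a(q),\qquad
u(p)=\int_{-1}^1d\xi\,w(|p-\xi|)\beta(\xi).
\]
Then $\int_0^1\beta=1$, $\beta(\pm1)=0$ and $\beta'=-a$. Differentiating the
convolution and using (\ref{odd}), we get $u'=-Ka$ on $(0,1)$. Also
\begin{equation}
u(0)=2\Big\langle\frac1q\int_0^qw\Big\rangle,\qquad
u(1)=\Big\langle\frac1q\int_{1-q}^1w\Big\rangle. \label{u01}
\end{equation}

Put $K_1=1/\chi_{T,\gamma}(1)$. The monotonicity properties of $\chi$ give
$K(p)\ge K_1p$ for $p<1$. They give $K(p)\le K_1p$ for $p>1$, where $\Delta=0$.
The first of these bounds yields
\begin{equation}
u(0)-u(1)=\langle K(q)/q\rangle\ge K_1. \label{K1}
\end{equation}

We now take
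\begin{equation}
\phi(\xi)=\begin{cases}\beta(\xi),&|\xi|<1,\\
-1/(\ell|\xi|),&1<|\xi|<E_F.\end{cases} \label{trial}
\end{equation}
The negative tail is the one familiar from the Coulomb pseudopotential
\cite{MoA}. Its size is chosen so that $\int\phi=0$, and therefore $\mu$ drops
out of $Q[\phi]$. The tail contributes at most $2K_1/\ell$. The inner region
contributes $2\int_0^1(K\beta^2-u\beta)$. Substituting
$u(p)=u(1)+\int_p^1Ka$ and using (\ref{K1}), we obtain
\begin{equation}
\tfrac12Q[\phi]\le-J-u(1)+\frac{u(0)-u(1)}{\ell}, \label{main}
\end{equation}
where
\[
J=\iint_{0<q<p<1}dp\,dq\;a(p)\beta(q)\,[K(p)-K(q)].
\]
It remains to show that $J\ge0$ and $u(0)/u(1)<1+\ell$.

\emph{The shape of the odd gap.} Concavity of $w$ implies
\begin{equation}
\Delta(p')\ge\Delta(p)\qquad\text{for }p\le p'\le1-p. \label{shape}
\end{equation}
Indeed, $-dw$ is a measure on $(0,1]$ with a nondecreasing density and possibly
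an atom at 1. The number $\kappa(p,q)$ is the measure of an interval with right
end $\min(1,p+q)$ and length $\min(2p,\,2q,\,1-|p-q|)$. Replacing $p$ by $p'$
does not decrease the right end. Nor does it decrease the length: for $q\ge p'$
we have $1-|p'-q|\ge1-|p-q|$, and for $q<p'$ we have $1-|p'-q|\ge p+q$. Thus
$\kappa(p',q)\ge\kappa(p,q)$, and (\ref{shape}) follows.

\emph{The sign of $J$.} In case (L), $K$ is increasing, so $J\ge0$. In case (N),
$K$ is an increasing function of $E$ but need not be monotone in $p$. We
therefore decompose it into the level sets $S=\{p\in(0,1):K(p)>\lambda\}$. This
gives
\begin{equation}
J=\int_0^\infty d\lambda\int_Sdp\,\Big[a(p)\int_{q<p,\ q\notin S}dq\,\beta(q)
-\beta(p)\int_{q>p,\ q\notin S}dq\,a(q)\Big]. \label{layers}
\end{equation}
Fix a nonempty $S$ and let $p_1=\inf S$. Since $\beta$ is nonincreasing, the
first inner integral is at least $p_1\beta(p)$.

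By (\ref{shape}), if $S$ contains a point $p\le1/2$, it contains the whole
interval $[p,1-p]$. Hence the part of $(p_1,1)$ outside $S$ has measure at most
$p_1$; for $p_1\ge1/2$ this is trivial. Moreover, if $p\in S$, $q\notin S$ and
$q>p$, then $E(q)<E(p)$. The formula
\[
\alpha(p)=\tfrac12\sqrt{1-p^2/E^2}\,\tanh(E/2T)
\]
then shows that $a(q)\le a(p)$. So the second inner integral is at most
$p_1a(p)$. The bracket in (\ref{layers}) is nonnegative, and $J\ge0$.

\emph{The ratio $u(0)/u(1)$.} For the step, (\ref{u01}) gives $u(0)=2g$ and
$u(1)=g$. This proves the first line of (\ref{ells}).

For the other kernels, write $p\alpha(p)=R(p,\Delta(p))$, where
$R=p\Delta\chi(p)$ in case (L) and $R=p\Delta\chi(\sqrt{p^2+\Delta^2})$ in case
(N). Because $\chi$ decreases and $\xi\chi$ does not, $R$ is nondecreasing in
each argument, and
\begin{equation}
R(tp,t\Delta/2)\ge\tfrac12\,tR(p,\Delta)\qquad\text{for }t\ge1. \label{R}
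\end{equation}
In particular (\ref{shape}) gives $\rho(1-p)\ge\rho(p)$ for $p\le1/2$, so that
$\langle q\rangle\ge1/2$.

Let $I=\int_0^1w$. Concavity and positivity give $w(1-qs)\ge q\,w(1-s)$ for
$0<q,s<1$. Hence $\int_{1-q}^1w\ge q^2I$ and $\int_0^qw\le q(2-q)I$. By
(\ref{u01}),
\[
u(0)\le2I(2-\langle q\rangle)\le3I,\qquad u(1)\ge I\langle q\rangle\ge I/2.
\]
Thus $u(0)/u(1)\le6$, which proves the third line of (\ref{ells}).

For the cosine, put $\theta=\pi p/2$ and $\vartheta=\pi q/2$. Then
\[
\kappa/g=\sin\theta\sin\vartheta
+\min(\sin\theta\sin\vartheta,\ \cos\theta\cos\vartheta),
\]
so $\Delta(p)/\sin\theta$ varies by at most a factor of 2. For $p'>p$ take
$t=\sin\theta'/\sin\theta$, where $\theta'=\pi p'/2$. Then $p'\ge tp$ and
$\Delta(p')\ge t\Delta(p)/2$. By (\ref{R}), the function $v=\rho/\sin\theta$
obeys $v(p')\ge v(p)/2$.

Equation (\ref{u01}) now says that $2u(1)/u(0)$ is the mean of $\tan(\theta/2)$
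with the weight $v\sin^2\theta/\theta$. Let $v_0$ be the infimum of $v$ over
$\theta>\pi/4$. The weight is at most $2v_0\theta$ for $\theta<\pi/4$, and at
least $2v_0/\pi$ for $\theta>\pi/4$. Therefore
\[
\int_0^{\pi/2}d\theta\,\Big(\theta-\frac\pi4\Big)\frac{v\sin^2\theta}{\theta}
\ge v_0\Big(\frac\pi4\Big)^2\Big(\frac1\pi-\frac\pi{12}\Big)\ge0.
\]
The mean of $\theta$ is thus at least $\pi/4$. Jensen's inequality gives
$2u(1)/u(0)\ge\tan(\pi/8)$, that is, $u(0)/u(1)\le2+2\sqrt2$. This completes the
proof of Result~2.

\medskip
We can now see why Ref.~\cite{KSE} found a crossing of $T_c^+$ and $T_c^-$.
Between Eqs.~(4) and (6) of that paper the restriction $|\xi-\xi'|<\omega_c$ is
dropped. This makes the kernel separable, but it also makes it repulsive for
$\omega_c<|\xi-\xi'|<2\omega_c$. For that kernel $w(1+s)=-w(1-s)$, so $u(1)=0$
and the decisive term in (\ref{main}) is absent. Restoring the restriction
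removes the crossing.

Some lower bound on $E_F/\omega_c$ is necessary in Result~2. Take the step with
$E_F=\omega_c$, $\gamma=0$ and $\mu\gg g\gg1$. In this limit $K$ is constant
across the band, and even amplitudes are forced to have zero mean. On such
amplitudes the even kernel is $g$ for $p+q<1$ and zero otherwise, which is the
mirror image of $\kappa$. Its leading eigenfunction is positive and is forbidden
by the constraint, so odd pairing wins.

Consider next the power-law interaction of Ref.~\cite{MA}, with the cutoffs used
in Ref.~\cite{KSE}:
\begin{equation}
W(\xi,\xi')=g\,(|\xi-\xi'|/\omega_c)^{-2/3}\quad
\text{for }|\xi|,\ |\xi'|,\ |\xi-\xi'|<E_F, \label{power}
\end{equation}
and $W=0$ otherwise. Its natural energy scale is $\varepsilon=g^{3/2}\omega_c$.

\medskip\noindent
\textbf{Result 3.} \emph{For the kernel (\ref{power}), odd pairing is excluded
if $E_F\ge5\cdot10^4\,\varepsilon$.}
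\medskip

Set $\varepsilon=1$, so that $w(s)=s^{-2/3}$ for $s<E_F$. Equations (\ref{odd})
and (\ref{dbound}) now hold on $(0,E_F)$, and $\kappa$ is strictly positive. A
real odd solution that changes sign on this interval has $Q[\bar\alpha]<0$, and
is unstable by (\ref{second}). As before, it therefore suffices to treat
$\alpha\ge0$.

Let $a$ be the multiple of $\alpha$ with $\int_0^{E_F}a=1$, and put
$\bar q=\int_0^{E_F}qa$. Integrating (\ref{odd}) over $p$ and using the
concavity of $q^{1/3}$, we get
\[
\int_0^{E_F}Ka\le6\int_0^{E_F}q^{1/3}a\le6\bar q^{1/3}.
\]
Since $K\ge2q$ and $K\ge1/\chi_{T,\gamma}(0)$, it follows that
\begin{equation}
\bar q^{2/3}\le3,\qquad1/\chi_{T,\gamma}(0)\le6\sqrt3. \label{moment}
\end{equation}
Comparing the sum (\ref{chi}) with an integral gives
\[
\chi(0)\le\frac3{\pi\tilde\omega_0},\qquad
\frac1{\chi(\xi)}\le\frac{\pi\xi}{\arctan(\xi/\tilde\omega_0)}
\le2|\xi|+\pi\tilde\omega_0 .
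\]
Together with (\ref{dbound}) and (\ref{moment}), this yields
$K(p)\le2p+6p^{1/3}+32$ in both cases (\ref{cases}).

Now take $\phi=a(|\xi|)-\eta(\xi)$. Here $\eta=1/(L|\xi|)$ for $27<|\xi|<E_F$,
$\eta=0$ elsewhere, and $L=\ln(E_F/27)>7.5$. Again $\int\phi=0$. By (\ref{odd}),
the operator $K-W$ maps $a(|\xi|)$ to $-2\int_0^{E_F}w(|\xi|+q)a(q)\,dq$.
Dropping the negative term $-\iint\eta W\eta$, we find
\[
\tfrac14Q[\phi]\le-\iint_{p,q>0}w(p+q)a(p)a(q)
+2\int_{27}^{E_F}p^{-2/3}\eta+\frac12\int_{27}^{E_F}K\eta^2 .
\]
For the first term we use $w(s)\ge s^{-2/3}-E_F^{-2/3}$, Jensen's inequality and
(\ref{moment}). The result is
\[
\tfrac14Q[\phi]\le-\frac{2^{-2/3}}3+E_F^{-2/3}+\frac4{3L}+\frac{59}{54L^2}
<-0.209+0.001+0.178+0.020<0 .
\]
In case (N) we rescale $\phi$ so that $\phi=|\alpha|$ for $|\xi|<27$. For
$|\xi|>27$, Eq.~(\ref{dbound}) gives $|\alpha|\le1/6$. Hence (\ref{second})
applies, and Result~3 is proved.

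The constant in Result~3 is crude. With a frequency cutoff, Result~1 gives
$T_c^+>T_c^-$ for the same power law at all $g$.

\section{BOUNDS ON THE EFFECT OF\\ NORMAL IMPURITIES}

Odd pairing can prevail for kernels outside the classes considered above. We
therefore allow an arbitrary static kernel $W(\xi,\xi')$, and ask how much
disorder the odd state can tolerate. In this section $T_c(\gamma)$ means
$T_c^-$. We assume that $T_{c0}=T_c(0)$ is positive and finite, and denote by
$\gamma_c$ the supremum of the rates for which $T_c(\gamma)>0$.

Define an effective temperature
\begin{equation}
\Theta(T,\gamma)=\frac1{4\chi_{T,\gamma}(0)}
=\frac{\pi^2T}{2\psi'(\frac12+\frac\gamma{2\pi T})}, \label{Theta}
\end{equation}
where $\psi$ is the digamma function. It increases with both arguments, and
$\Theta(T,0)=T$, $\Theta(0,\gamma)=\pi\gamma/4$. In the Appendix we prove that
\begin{equation}
\left.\frac{\partial\chi_{T,\gamma}(\xi)}{\partial\gamma}\right|_{\Theta}<0
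\qquad\text{for all }\xi\ne0 . \label{mono}
\end{equation}

\medskip\noindent
\textbf{Result 4.} \emph{For every static kernel, $\Theta(T_c(\gamma),\gamma)$
is nonincreasing on $0\le\gamma<\gamma_c$. In particular,}
\begin{equation}
\frac{T_c(\gamma)}{T_{c0}}\le\frac2{\pi^2}\,
\psi'\Big(\frac12+\frac{\gamma}{2\pi T_c(\gamma)}\Big),\qquad
\gamma_c\le\frac4\pi T_{c0}. \label{upper}
\end{equation}
\emph{If $W$ vanishes outside $|\xi|,|\xi'|<\omega_c$, then also}
\begin{equation}
\gamma_c\ge\omega_c\cot\Big(\frac\pi2\tanh\frac{\omega_c}{2T_{c0}}\Big).
\label{lower}
\end{equation}
\emph{None of these bounds can be improved.}
\medskip

Suppose that $Q[\phi]<0$ for an odd $\phi$ at $(T,\gamma)$. Given
$\gamma'<\gamma$, choose $T'$ so that $\Theta(T',\gamma')=\Theta(T,\gamma)$. By
(\ref{mono}), passing to $(T',\gamma')$ does not increase $K(\xi)$ at any $\xi$.
So $Q[\phi]$ stays negative, and $T'\le T_c(\gamma')$. Letting $T$ approach
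$T_c(\gamma)$ proves the monotonicity. Taking $\gamma'=0$ gives (\ref{upper}).

To obtain (\ref{lower}), note that for $\xi>0$ the inequality
$\chi_{0,\gamma}(\xi)\ge\chi_{T,0}(\xi)$ is equivalent to
\[
\gamma\le\gamma_T(\xi)\equiv\xi\cot\Big(\frac\pi2\tanh\frac\xi{2T}\Big).
\]
The derivative of $\tan(\frac\pi2\tanh y)$ is
$\frac\pi2(1-\tau^2)/\cos^2(\pi\tau/2)$, where $\tau=\tanh y$. By the product
formula for the cosine, it increases with $\tau$. So $\tan(\frac\pi2\tanh y)$ is
convex for $y>0$, and $\gamma_T(\xi)$ decreases with $\xi$.

For any $T<T_{c0}$ the clean form $Q$ is negative on some odd $\phi$ supported
in $|\xi|<\omega_c$. It is then negative at zero temperature with
$\gamma=\gamma_T(\omega_c)$, and by continuity at small positive temperatures.
Letting $T\to T_{c0}$ gives (\ref{lower}).

For optimality, take $W=\zeta(\xi)\zeta(\xi')$ with $\zeta$ odd. The transition
line is then $\int\zeta^2\chi_{T,\gamma}=1$. As $\zeta^2$ concentrates at
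$\pm\xi_0$ with $T_{c0}$ fixed, this line tends to
$\chi_{T,\gamma}(\xi_0)=\chi_{T_{c0},0}(\xi_0)$. The limit $\xi_0\to0$ gives
equality in (\ref{upper}), and $\xi_0\to\omega_c$ gives equality in
(\ref{lower}). This proves Result~4.

Equality in (\ref{upper}) is the curve obtained in Ref.~\cite{KSE} for
$T_c\gg\omega_c$. Its authors regarded it as formal, since BCS theory is
unreliable in that limit. Result~4 shows that it bounds all the other curves,
including those at weak coupling. Expanding it at small $\gamma$, we find
\begin{equation}
T_c(\gamma)\le T_{c0}-\frac{|\psi''(1/2)|}{\pi^3}\,\gamma+O(\gamma^2/T_{c0}),
\qquad\frac{|\psi''(1/2)|}{\pi^3}\approx0.543 .
\end{equation}
For comparison, the Abrikosov--Gor'kov law \cite{AG}, written as
$\ln(T_{c0}/T_c)=\psi(\frac12+\frac\gamma{2\pi T_c})-\psi(\frac12)$, has the
initial slope $\pi/4$ and $\gamma_c\approx0.882\,T_{c0}$. No energy dependence
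of a static kernel can raise $\gamma_c/T_{c0}$ above about $1.44$ times this
value.

\section{CONCLUSION}

Immunity to point-like repulsion is not enough to select odd pairing. For
difference kernels with a frequency cutoff, even pairing always sets in first.
For the concave kernels (\ref{conc}), under the conditions (\ref{ells}), it also
sets in first, and the odd state of the clean system is not the equilibrium
state at any temperature. The same is true for the power-law kernel
(\ref{power}) at weak coupling. All these statements hold for arbitrarily strong
repulsion. Where odd pairing does occur, its transition temperature and critical
scattering rate obey the optimal bounds of Result~4.

Several questions are left open. Result~1 concerns only the first instability of
the normal state. Results~2 and~3 exclude a purely odd state, but not an odd
admixture to an even one. The sharply cut power law at intermediate coupling is
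not covered, and the constants in (\ref{ells}) are not claimed to be optimal. An
energy-dependent density of states and a momentum-dependent self-energy lie
outside the model.

\section*{APPENDIX}

Here we prove (\ref{mono}). Put
\[
d=\frac\gamma{2\pi T},\qquad y=\frac\xi{2\pi T},\qquad c=d+\tfrac12,\qquad
c_n=n+c .
\]
Differentiation of the sum (\ref{chi}) gives
\[
-4\pi^3T^2\,\delta\chi=A(y)\,\delta\gamma+2\pi B(y)\,\delta T,
\]
where
\[
A(y)=\sum_{n\ge0}\frac{2c_n}{(c_n^2+y^2)^2},\qquad
B(y)=-\sum_{n\ge0}\partial_n\,\frac{n+\frac12}{c_n^2+y^2}.
\]
The symbol $\partial_n$ denotes the derivative with respect to $n$, treated as a
continuous variable. We shall show that $B(0)>0$ and that, for $y\ne0$,
\begin{equation}
\frac{B(y)}{B(0)}\le\frac{c^4}{(c^2+y^2)^2}<\frac{A(y)}{A(0)}. \label{AB}
\end{equation}
At fixed $\Theta$ we have $2\pi\,\delta T=-[A(0)/B(0)]\,\delta\gamma$, so
(\ref{AB}) implies (\ref{mono}). The right inequality in (\ref{AB}) follows term
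by term, because $c_0=c$ and $c_n>c$ for $n\ge1$. For the left one we show that
$(c^2+y^2)^2B(y)$ is the cosine transform of a positive measure.

We have $B(y)=\int_0^\infty dt\,b(t)\cos yt$, where
\[
b(t)=-\sum_{n\ge0}\partial_n\frac{(n+\frac12)e^{-c_nt}}{c_n},\qquad
b'(t)=e^{-td}\Big[\frac{t}{2\sinh(t/2)}\Big]' .
\]
The function $b$ is smooth on $[0,\infty)$ and decays exponentially together
with its derivatives. Also $b'(0)=0$ and $b'''(0)=d/6$. Integration by parts
therefore gives
\begin{equation}
(c^2+y^2)^2B(y)=\frac d6+\int_0^\infty dt\,e^{-ct}G_c(t)\cos yt, \label{cosG}
\end{equation}
where $e^{-ct}G_c=(\partial_t^2-c^2)^2b$. Since $c_n^2-c^2=n(n+2c)$,
\[
G_c(t)=-\sum_{n\ge0}\partial_n\big[n^2P(n)e^{-nt}\big],
\]
with
\[
P(n)=\frac{(n+\frac12)(n+2c)^2}{n+c}
=n^2+\big(3c+\tfrac12\big)n+\tfrac32c+c^2-\frac{c^2d}{n+c}.
\]

Introduce the function
\[
z(t)=-\sum_{n\ge0}\partial_n\big[n^2e^{-nt}\big]
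=\Big[\frac t2\coth\frac t2\Big]''
=\frac{\frac t2\coth\frac t2-1}{2\sinh^2\frac t2}>0 .
\]
It is decreasing, because $z'$ has the sign of
\[
3\sinh t-t(\cosh t+2)=-\sum_{j\ge2}\frac{(2j-2)\,t^{2j+1}}{(2j+1)!}.
\]
A factor $n$ in $P$ acts as $-\partial_t$, and
$1/(n+c)=\int_0^\infty ds\,e^{-(n+c)s}$. Hence
\[
G_c=z''-\big(3c+\tfrac12\big)z'+\big(\tfrac32c+c^2\big)z
-c^2d\int_0^\infty ds\,e^{-cs}z(t+s).
\]
The last integral is at most $z(t)/c$, and $c^2-cd=c/2$. Using $c\ge1/2$, $z>0$
and $z'\le0$, we obtain
\begin{equation}
G_c\ge z''-\big(3c+\tfrac12\big)z'+2cz\ge z''-2z'+z=G_{1/2}. \label{Gc}
\end{equation}

It remains to treat the clean case $c=1/2$. There
$B(y)=\pi^2/(2\cosh^2\pi y)$, and the product formula for $\cosh$ gives
\[
\big(\tfrac14+y^2\big)^2B(y)=\frac{\pi^2}{32}\prod_{n\ge1}
\Big(1+\frac{y^2}{(n+\frac12)^2}\Big)^{-2}.
\]
Each factor $(1+y^2/\nu^2)^{-1}$ is the Fourier transform of the probability
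density $\frac\nu2e^{-\nu|t|}$. The convergent product is therefore the Fourier
transform of a probability measure. By (\ref{cosG}) and the uniqueness of the
Fourier transform, $G_{1/2}$ is nonnegative and not identically zero.

By (\ref{Gc}) the same holds for every $G_c$. The right side of (\ref{cosG}) is
thus positive at $y=0$ and attains its maximum there. This proves $B(0)>0$ and
the left inequality in (\ref{AB}).

\begin{thebibliography}{99}
\bibitem{MA} F.~Mila and E.~Abrahams, Phys. Rev. Lett. \textbf{67}, 2379 (1991).
\bibitem{PWK} Y.~Pereg, M.~Weger and A.~Kalma, Solid State Commun. \textbf{81},
811 (1992).
\bibitem{DLS} M.~Dobroliubov, E.~Langmann and P.~C.~E.~Stamp, Europhys. Lett.
\textbf{26}, 141 (1994). This work is cited from memory; we have not been able
to compare its results with ours.
\bibitem{KSE} E.~Z.~Kuchinskii, M.~V.~Sadovskii and M.~A.~Erkabaev, \emph{On the
theory of ``odd''-pairing superconductors}, arXiv:cond-mat/9308013.
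\bibitem{KS} E.~Z.~Kuchinskii and M.~V.~Sadovskii, \emph{Impurities in
``odd-pairing'' superconductors}, arXiv:cond-mat/9303032.
\bibitem{GL} E.~Z.~Kuchinskii, A.~I.~Posazhennikova and M.~V.~Sadovskii,
\emph{Ginzburg--Landau expansion and physical properties of odd-gap
superconductors}, arXiv:cond-mat/9409018.
\bibitem{LHSB} E.~Langmann, C.~Hainzl, R.~Seiringer and A.~V.~Balatsky,
\emph{Obstructions to odd-frequency superconductivity in Eliashberg theory},
arXiv:2207.01825.
\bibitem{Gir} M.~Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).
\bibitem{HHSS} C.~Hainzl, E.~Hamza, R.~Seiringer and J.~P.~Solovej, Commun.
Math. Phys. \textbf{281}, 349 (2008).
\bibitem{MoA} P.~Morel and P.~W.~Anderson, Phys. Rev. \textbf{125}, 1263 (1962).
\bibitem{AG} A.~A.~Abrikosov and L.~P.~Gor'kov, Sov. Phys. JETP \textbf{12},
1243 (1961).
\end{thebibliography}
\end{document}
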